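\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Kraichnan's cascade is space filling]{Kraichnan's cascade is space filling: intermittency and determining modes for the 2D Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solution of the 2D Navier--Stokes equation with a fixed smooth steady force is space filling as soon as its energy spectrum lies below Kraichnan's $k^{-3}$ law. Up to powers of the logarithm of the Grashof number $G$, the eddies of every inertial scale occupy the whole domain, and so does the enstrophy dissipation. The moments of the dissipation of order below $6/5$ have no anomalous exponents. The intermittency dimension is at least $\frac12-o(1)$, and it is $2-o(1)$ once a part carrying an arbitrarily small share of the dissipation is removed. Such a solution has $O(G^{2/3})$ determining modes, as Cheskidov and Dai conjectured for turbulent flows.

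\bigskip

KEY WORDS: Navier--Stokes equations, enstrophy cascade, intermittency, determining modes.

CLASSIFICATION CODE: 35Q30, 76F02, 37L30.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve the Navier--Stokes equation (NSE)
\begin{equation}\label{nse}
u_t+(u\cdot\nabla)u-\Delta u+\nabla p=f,\qquad \nabla\cdot u=0
\end{equation}
on $\T^2=[0,2\pi]^2$, in units in which the viscosity is one. Both $u$ and $f$ have zero mean. The force is smooth and divergence free, it may depend on time, and $g=\curl f$ is bounded. For the vorticity $\omega=\curl u$ we have
\begin{equation}\label{vort}
\omega_t+u\cdot\nabla\omega=\Delta\omega+g .
\end{equation}
The torus is given measure one, and $\av{\cdot}$ is the long time average \eqref{avdef}. The Grashof number, the mean enstrophy dissipation rate and Kraichnan's wavenumber are
\[
G=\sup_t\|f(t)\|_2,\qquad \eta=\av{\|\nabla\omega\|_2^2},\qquad \kappa_\eta=\eta^{1/6}.
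\]
We write $\ell=\log G$. In these units, vanishing viscosity with a fixed steady force means that $f/G$ is fixed and $G\to\infty$.

Kraichnan's theory \cite{Kr} predicts the energy spectrum $\eta^{2/3}k^{-3}$ up to $k\sim\kappa_\eta$. To conclude from this that the flow has $\kappa_\eta^2$ degrees of freedom, one also assumes that the eddies of each size fill the domain. The failure of this second assumption is known as intermittency \cite{FSN,CS}. Our aim is to show that in two dimensions the second assumption follows from the first, up to logarithms.

The best general bound on the number $N$ of determining modes, in the sense of Foias and Prodi \cite{FP}, is $N\lesssim G$, due to Jones and Titi \cite{JT}. The dimension of the global attractor is at most $G^{2/3}$ up to a logarithm \cite{CFT}, and this exponent is attained \cite{Liu}. Cheskidov and Dai \cite{CD} conjectured that $N\lesssim G^{2/3}$ for turbulent flows. They introduced an intermittency dimension $d\in[0,2]$, see \eqref{ddef}, and their estimate $N\lesssim G^{4/(d+4)}$ gives the conjecture when $d=2$. They asked whether $d$ can be much smaller than $2$, and pointed to a positive lower bound on $d$ as a major open problem. Experiments find little intermittency in the enstrophy cascade \cite{PJT}. The closest rigorous results known to us are Eyink's inequalities for scaling exponents \cite{Ey}, which leave room for a cascade concentrated on a small set.

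We give the word ``turbulent'' the following meaning.

\begin{Definition}\label{def}
Fix $A\geq1$. A solution of \eqref{nse} is a \emph{Kraichnan solution} if its Littlewood--Paley blocks satisfy
\begin{equation}\label{K}
\av{\|\omega_q\|_2^2}\leq A\eta^{2/3}\qquad\text{for all }q\geq0,
\end{equation}
and
\begin{equation}\label{S}
\sup_t\|g(t)\|_\infty\leq AG,\qquad A^{-1}G^{3/2}\leq\eta\leq AG^{3/2}.
\end{equation}
\end{Definition}

Condition \eqref{K} is the upper bound in the $k^{-3}$ law, integrated over dyadic shells. The logarithmically corrected spectrum of \cite{Kr2} satisfies it too. The second condition in \eqref{S} says that, in physical units, the dissipation rate stays of order one as the viscosity vanishes. \emph{For a fixed smooth steady force, \eqref{S} follows from \eqref{K}} with a larger $A$; see Lemma \ref{steady}.

By itself, \eqref{K} says nothing about the distribution of vorticity in space. It holds for a field that has a single eddy in each shell. The results below come from the dynamics. In Theorems \ref{T1}--\ref{T4} we assume $G\geq G_0(A)$, and the constants depend only on $A$.

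We measure the strength of the eddy of size $r$ at $x$ by the deviation of $u$ from a linear flow,
\begin{equation}\label{adef}
a_r(x,t)=\frac1r\min_{V}\Big(\frac1{\pi r^2}\int_{|y-x|<r}|u(y,t)-V(y)|^2\,dy\Big)^{1/2},
\end{equation}
where $V$ runs over the affine divergence free fields. Kraichnan's theory predicts $a_r\sim\eta^{1/3}$ throughout the inertial range.

\begin{Theorem}\label{T1}
Let $u$ be a Kraichnan solution with $\sup_t\|\nabla g\|_2\leq AG$. There is $c=c(A)>0$ such that, for every $r$ with $\ell\kappa_\eta^{-1}\leq r\leq\ell^{-1}$,
\[
\av{\big|\{x:\ a_r(x,t)\geq c\,\ell^{-3}\eta^{1/3}\}\big|}\geq c\,\ell^{-16},
\qquad
\av{\|a_r\|_2^2}\lesssim\ell\,\eta^{2/3}.
\]
\end{Theorem}

In a cascade of dimension $d$, the eddies of size $r$ cover an area $r^{2-d}$. Theorem \ref{T1} excludes this for every $d<2$. The next theorem treats the dissipation.

\begin{Theorem}\label{T2}
Let $u$ be a Kraichnan solution, and let $\mathcal D=|\nabla\omega|^2/\eta$.

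\textup{(i)} If a measurable family of sets $E(t)\subset\T^2$ has mean area $\mu=\av{|E(t)|}$, then
\[
\av{\int_{E(t)}\mathcal D}\lesssim(\ell^5\mu)^{1/6}.
\]

\textup{(ii)} The moments of $\mathcal D$ satisfy
\[
\ell^{5(\alpha-1)}\lesssim\av{\int\mathcal D^\alpha}\leq1\quad(0<\alpha\leq1),\qquad
1\leq\av{\int\mathcal D^\alpha}\lesssim_\alpha\ell^{5(\alpha-1)}\quad(1\leq\alpha<\tfrac65).
\]

\textup{(iii)} For $0<\delta\leq\frac14$ there is a splitting $\omega=\omega^\sharp+\omega^\flat$ with $\av{\|\nabla\omega^\flat\|_2^2}\leq\delta\eta$, such that $\omega^\sharp$ has Fourier support in $|k|\lesssim(\ell/\delta)^{3/2}\kappa_\eta$ and
\[
\sup_t\|\omega^\sharp\|_\infty\lesssim\frac\ell\delta\,\eta^{1/3},\qquad
d(\omega^\sharp)\geq2-C\,\frac{\log(\ell/\delta)}{\ell}.
\]
\end{Theorem}

The dimension of \cite{CD} is built on $L^\infty$ norms, so a single vortex that dissipates almost nothing can lower it. This does happen, but only to a limited extent.

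\begin{Theorem}\label{T3}
Every Kraichnan solution satisfies
\[
d(\omega)\geq\frac12-C\,\frac{\log\ell}{\ell}.
\]
For a suitable $A$, there are steady Kraichnan solutions with arbitrarily large $G$ for which $d(\omega)\leq1+C/\ell$ and $\int\mathcal D^\alpha\gtrsim_\alpha G^{(\alpha-2)/6}$ for all $\alpha>2$.
\end{Theorem}

Let $P_K$ be the projection onto the modes $|k|\leq K$. We call these modes determining for $u$ if every solution $\tilde u$ of \eqref{nse} with $\|P_K(u-\tilde u)\|_2\to0$ as $t\to\infty$ satisfies $\|u-\tilde u\|_2\to0$. Let $N(u)$ be the least number of modes in such a ball. Nothing else is assumed about $\tilde u$.

\begin{Theorem}\label{T4}
Every Kraichnan solution satisfies
\[
N(u)\lesssim G^{2/3},\qquad
N(u)\lesssim\kappa_\eta^2+\kappa_\eta^{2/p}\av{\|\omega\|_p^2}^{1/2}\quad(2\leq p<\infty).
\]
\end{Theorem}

The first bound is the conjectured one, with no logarithm and no assumption on $d$. For the same solutions the method of \cite{JT} gives $\eta^{1/2}\sim G^{3/4}$. The second bound yields Kraichnan's own count $\kappa_\eta^{2+o(1)}$ when the one-point moments of $\omega$ scale normally up to logarithms. The proof also improves the Jones--Titi exponent for \emph{all} solutions when the forcing scale shrinks at a fixed forcing Reynolds number.

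\begin{Theorem}\label{T5}
Let $f(x)=n^3F(nx)$, where $F\neq0$ is a fixed force and $n\geq2$ is an integer, so that $G=n^3\|F\|_2$. Every solution satisfies $N(u)\lesssim_F G^{5/6}(\log n)^{1/2}$.
\end{Theorem}

Let us state what is not proved. We do not show that a fixed smooth force has Kraichnan solutions for arbitrarily large $G$. That is the basic postulate of the theory, and it fails for steady forces on a single eigenspace \cite{TS}. The forces in the examples of Theorem \ref{T3} depend on $G$ and act on small scales as well. Nor do we obtain $N\lesssim G^{2/3}$ without \eqref{K}. The powers of $\ell$ have not been optimized, and we do not know the sharp constants in the ranges $[\frac12,1]$ and $[\frac65,2]$ left by Theorems \ref{T2} and \ref{T3}.

\section{Preliminaries}

\subsection{Notation}
We write $X\lesssim Y$ for $X\leq CY$, and $X\sim Y$ if also $Y\lesssim X$. The constant is absolute in statements about arbitrary solutions, and depends on $A$ in statements about Kraichnan solutions. Further dependence is shown by a subscript. An unmarked integral, the norms $\|\cdot\|_p$ and the product $(\cdot,\cdot)$ refer to the normalized measure on $\T^2$. In convolutions and in integrals over discs, functions are extended periodically to $\R^2$ with Lebesgue measure. Solutions are smooth for $t>0$, and we shift time so that they are smooth for $t\geq0$.

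The time average is
\begin{equation}\label{avdef}
\av{X}=\limsup_{T\to\infty}\,\limsup_{t\to\infty}\frac1T\int_t^{t+T}X(s)\,ds .
\end{equation}
It is monotone and subadditive, and it satisfies the H\"older and Minkowski inequalities. It does not change if we add to $X$ the derivative of a bounded function, or replace a bounded $X$ by a moving average of $X$.

\subsection{Littlewood--Paley blocks and intermittency dimension}
Take a smooth radial $\chi$ with $0\leq\chi\leq1$, $\chi(\xi)=1$ for $|\xi|\leq\frac34$, and $\chi(\xi)=0$ for $|\xi|\geq1$. Let $S_K$ be the Fourier multiplier $\chi(k/K)$. It is bounded on $L^\infty$ uniformly in $K$. Put $\lambda_q=2^q$ and $v_q=(S_{2\lambda_q}-S_{\lambda_q})v$, so that $v=\sum_{q\geq0}v_q$ when $v$ has zero mean. We use Bernstein's inequalities (see \cite{BCD}):
\[
\|v_q\|_p\lesssim\lambda_q^{1-2/p}\|v_q\|_2,\quad
\|\nabla v_q\|_p\sim\lambda_q\|v_q\|_p\quad(2\leq p\leq\infty),\qquad
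\|\nabla S_Kv\|_\infty\lesssim K\|v\|_\infty .
\]
The intermittency dimension of a time dependent function $v$ of zero mean is
\begin{equation}\label{ddef}
d(v)=\sup\Big\{s\in[0,2]:\ \Big\langle\sum_q\lambda_q^s\|v_q\|_\infty^2\Big\rangle\leq C_B\av{\|\nabla v\|_2^2}\Big\},
\end{equation}
where $C_B$ is an absolute constant for which $s=0$ is always admissible. For $v=\omega$ this is the definition of \cite{CD}, up to a bounded factor in the inequality. Such a factor affects only the constants $C$ in our results.

\subsection{Drift-diffusion equations}
The following estimates are due to Nash \cite{Na}. Their constants do not depend on the drift.

\begin{Lemma}\label{nash}
Let $\rho$ solve $\rho_s+u\cdot\nabla\rho+\Delta\rho=0$ for $s\leq t$, where $\rho(t)$ is smooth and positive with $\int\rho(t)=1$. Then $\rho>0$, $\int\rho(s)=1$, and
\begin{equation}\label{dual}
(\omega(t),\rho(t))=(\omega(s),\rho(s))+\int_s^t(g,\rho)\,ds' .
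\end{equation}
For $0<\tau\leq1$ and $t\geq2\tau$,
\begin{equation}\label{nash1}
\|\rho(t-\tau)\|_2^2+\int_{t-2\tau}^{t-\tau}\|\nabla\rho\|_2^2\,ds\lesssim\frac1\tau,\qquad
\int_{t-\tau}^t\|\nabla\rho\|_1\,ds\lesssim\Big(\tau\log\frac2\tau\Big)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
The first claims follow from the maximum principle and integration by parts. Let $y(\tau)=\|\rho(t-\tau)-1\|_2^2$. Nash's inequality $\|v\|_2^2\lesssim\|v\|_1\|\nabla v\|_2$, for $v$ of zero mean, gives $y'=-2\|\nabla\rho\|_2^2\leq-cy^2$. Hence $y\lesssim1/\tau$, and the first estimate follows.

The entropy satisfies $0\leq\int\rho\log\rho\leq\log\|\rho\|_2^2$ by Jensen's inequality. Its derivative in $s$ is $\int|\nabla\rho|^2/\rho\geq\|\nabla\rho\|_1^2$. Therefore
\[
\int_{t-2\tau'}^{t-\tau'}\|\nabla\rho\|_1\,ds\lesssim\Big(\tau'\log\frac2{\tau'}\Big)^{1/2}.
\]
Sum this over $\tau'=2^{-j}\tau$, $j\geq1$.
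\end{proof}

\section{Long time behavior: Kraichnan's scaling and the maximal vorticity}

\subsection{Enstrophy and its dissipation}
For any solution put
\[
\Gamma=\sup_t\|g\|_\infty\geq G,\qquad Z=\av{\|\omega\|_2^2},\qquad \Omega=\sup_q\av{\|\omega_q\|_2^2}^{1/2}.
\]
The enstrophy balance $\frac12\frac d{dt}\|\omega\|_2^2+\|\nabla\omega\|_2^2=(g,\omega)\leq G\|\nabla\omega\|_2$ gives
\begin{equation}\label{bal}
\limsup_{t\to\infty}\|\omega(t)\|_2\leq G,\qquad \eta=\av{(g,\omega)}.
\end{equation}
If $c_q\geq0$ is summable, the series $\sum c_q\|\omega_q\|_2$ converges uniformly in time. Thus Minkowski's inequality yields
\begin{equation}\label{mink}
\Big\langle\Big(\sum_qc_q\|\omega_q\|_2\Big)^2\Big\rangle^{1/2}\leq\Omega\sum_qc_q .
\end{equation}
Also $Z\lesssim(Q+1)\Omega^2+\lambda_Q^{-2}\eta$ for every $Q\geq0$. Taking $\lambda_Q\sim\kappa_\eta$, we see that a Kraichnan solution satisfies
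\begin{equation}\label{scal}
\Gamma\sim G,\qquad\eta\sim G^{3/2},\qquad\Omega^2\lesssim G,\qquad Z\lesssim\ell G .
\end{equation}

The next lemma uses the test function of Doering and Foias \cite{DF}. See \cite{FJMR} for related consequences of Kraichnan's spectrum.

\begin{Lemma}\label{steady}
Let $f$ be time independent with $\|g\|_\infty+\|\nabla g\|_2\leq AG$, and assume \eqref{K}. If $G\geq G_0(A)$, then $\eta\sim_AG^{3/2}$.
\end{Lemma}

\begin{proof}
We have $\|u\|_2\leq\|u\|_4\lesssim\sum\lambda_q^{-1/2}\|\omega_q\|_2$, so $\av{\|u\|_4^2}\lesssim\Omega^2$ by \eqref{mink}. Since $|(g,\omega)|\leq\|\nabla g\|_2\|u\|_2$, it follows that $\eta\lesssim_AG\Omega\lesssim_AG\eta^{1/3}$. This is the upper bound. Testing \eqref{nse} with $f$ gives
\[
G^2=\frac d{dt}(u,f)+(g,\omega)-\int(u\otimes u):\nabla f .
\]
As $\|\nabla f\|_2=\|g\|_2\leq AG$, we get $G^2\lesssim_AG(\Omega+\Omega^2)$. For large $G$ this forces $G\lesssim_A\Omega^2\leq A\eta^{2/3}$.
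\end{proof}

\subsection{The spectrum controls the maximal vorticity}
For an integer $Q\geq0$ let
\[
B_Q(t)=\sum_{q\leq Q}\lambda_q\|\omega_q\|_2+\lambda_Q^2\sum_{q>Q}\lambda_q^{-1}\|\omega_q\|_2 .
\]
By \eqref{mink}, $\av{B_Q^2}\lesssim\lambda_Q^2\Omega^2$.

\begin{Proposition}\label{max}
Let $\tau=\lambda_Q^{-2}$. Every solution satisfies, for $t\geq2$,
\begin{equation}\label{max1}
\|\omega(t)\|_\infty\lesssim\Gamma\tau+\Big(\frac1\tau\int_{t-2\tau}^{t-\tau}B_Q^2\,ds\Big)^{1/2}.
\end{equation}
Consequently
\begin{equation}\label{max2}
\limsup_{t\to\infty}\|\omega(t)\|_\infty\lesssim\Gamma,\qquad
\av{\|\omega\|_\infty^2}^{1/2}\lesssim\Gamma\lambda_Q^{-2}+\Omega\lambda_Q .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\rho$ be as in Lemma \ref{nash}. By Bernstein's inequality,
\[
|(\omega,\rho)|\lesssim\sum_{q\leq Q}\|\omega_q\|_\infty+\|\nabla\rho\|_2\sum_{q>Q}\lambda_q^{-1}\|\omega_q\|_2\lesssim B_Q\,(1+\tau\|\nabla\rho\|_2).
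\]
By \eqref{nash1}, the last factor has bounded mean square on $[t-2\tau,t-\tau]$. Average \eqref{dual} over $s$ in this interval, use $|(g,\rho)|\leq\Gamma$, and take the supremum over $\rho(t)$. This gives \eqref{max1}, and hence the second bound in \eqref{max2}. For the first bound take $Q=0$, and use $B_0\lesssim\|\omega\|_2$ and \eqref{bal}.
\end{proof}

\begin{Lemma}\label{lip}
Suppose that $M\geq3$, $M^2\geq\Gamma$, and $\|\omega\|_\infty\leq M$ on $[t-1/M,t]$. Then $\|\nabla\omega(t)\|_\infty\lesssim M(M\log M)^{1/2}$.
\end{Lemma}

\begin{proof}
Let $r=(M\log M)^{-1/2}$, and let $X(\cdot)$ be a particle trajectory. For $|y|\leq1$ and $-1\leq s\leq0$ put $\Theta(y,s)=\omega(X(t+r^2s)+ry,\,t+r^2s)$. Then
\[
\Theta_s+U\cdot\nabla\Theta-\Delta\Theta=r^2g,\qquad U=r\big(u(X+ry)-u(X)\big).
\]
The log-Lipschitz estimate for a velocity with bounded vorticity gives $|U|\lesssim r^2M\log(e/r)\lesssim1$. Also $|\Theta|\leq M$ and $r^2|g|\leq M$. For an equation with bounded drift, the interior $W^{2,1}_p$ estimate with $p>4$ \cite[Chapter VII]{Li} and the Sobolev embedding give $|\nabla\Theta(0,0)|\lesssim\sup|\Theta|+\sup r^2|g|\lesssim M$. The point $X(t)$ is arbitrary.
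\end{proof}

In particular, by \eqref{max2}, $\nabla\omega$ is bounded for large times.

\section{Proof of Theorem \ref{T1}}

The second bound in the theorem is immediate. Poincar\'e's inequality on discs gives $\|a_r\|_2\lesssim\|\nabla u\|_2=\|\omega\|_2$, and we apply \eqref{scal}.

For the first bound we follow the enstrophy through the scale $r$. The usual flux is cubic in $\omega$, and a few intense vortices could carry all of it. We therefore replace the enstrophy by a bounded function of the filtered vorticity, and multiply it by a weight that is small near intense vortices. The weight follows the fluid closely enough that it hardly affects the balance.

\subsection{Rescaling}
In this section only, replace $u$ by $G^{-1/2}u(x,G^{-1/2}t)$, and rescale $\omega$, $a_r$ and $g$ accordingly. With $D=\partial_t+u\cdot\nabla$ and $\varepsilon=G^{-1/2}$, equation \eqref{vort} becomes $D\omega=\varepsilon\Delta\omega+g$. By \eqref{bal}, \eqref{scal}, \eqref{max2} and the assumptions of the theorem, for large $t$ we have
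\begin{equation}\label{resc}
\begin{gathered}
\|g\|_\infty+\|\nabla g\|_2\lesssim1,\qquad \av{(g,\omega)}\geq A^{-1},\qquad\av{\|\omega\|_2^2}\lesssim\ell,\\
\|\omega\|_\infty\lesssim G^{1/2},\qquad r\leq\ell^{-1},\qquad\varepsilon r^{-2}\lesssim\ell^{-2}.
\end{gathered}
\end{equation}
We must show that $a_r\gtrsim\ell^{-3}$ on a set of mean area $\gtrsim\ell^{-16}$.

\subsection{Velocity increments}
Define
\[
b(x,t)=\sup_{y\in\R^2,\ y\neq x}\frac{|u(x,t)-u(y,t)|}{|x-y|}.
\]
As in \cite{CDL}, we estimate difference quotients by the maximal function $\mathcal M$. In two dimensions a logarithmic loss allows us to use it at the single point $x$.

\begin{Lemma}\label{blem}
$\av{\|b\|_2^2}^{1/2}\lesssim\ell^2$.
\end{Lemma}

\begin{proof}
Let $p_1=2+1/\ell$ and $p_2=2+2/\ell$. On a disc $B$ we have $|u(z)-u_B|\lesssim\int_B|\nabla u(z')|\,|z-z'|^{-1}dz'$, where $u_B$ is the mean of $u$ over $B$. Take $B$ with center $x$ and radius $|x-y|$, and apply H\"older's inequality with exponent $p_1$. This gives
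\[
b\lesssim\ell\,\big(\mathcal M|\nabla u|^{p_1}\big)^{1/p_1}.
\]
The norm of $\mathcal M$ on $L^{p_2/p_1}(\T^2)$ is $O(\ell)$. The Calder\'on--Zygmund inequality holds uniformly for exponents in $[2,4]$. Hence
\[
\|b\|_2\leq\|b\|_{p_2}\lesssim\ell^{3/2}\|\omega\|_{p_2}\leq\ell^{3/2}\|\omega\|_2^{2/p_2}\|\omega\|_\infty^{1-2/p_2}\lesssim\ell^{3/2}(1+\|\omega\|_2).
\]
In the last step we used $1-2/p_2\leq1/\ell$ and $G^{1/\ell}=e$. Now apply \eqref{resc}.
\end{proof}

For a kernel $k$ and a function $v$ we have the commutator identity of \cite{DL},
\begin{equation}\label{comm}
D(k*v)=k*Dv+\int_{\R^2}\nabla k(x-y)\cdot\big(u(x)-u(y)\big)v(y)\,dy .
\end{equation}

\subsection{The weight}
Let $k(z)=\pi^{-1}(1+|z|^2)^{-2}$ and $k_r=r^{-2}k(\cdot/r)$. Then $k$ has mass one and $|z||\nabla k|+|\Delta k|\lesssim k$. Put
\[
\sigma=(1+\omega^2)^{1/2},\qquad\Sigma=k_r*\sigma,\qquad R=\ell^5,\qquad\gamma=\frac1{1+\Sigma/R}.
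\]
We have $\Sigma\geq1$ and $\|\Sigma\|_2\leq1+\|\omega\|_2$. By convexity, $D\sigma\leq\varepsilon\Delta\sigma+|g|$. So \eqref{comm} and \eqref{resc} give the one-sided bound $D\Sigma\leq C(1+b)\Sigma$. Therefore
\begin{equation}\label{gam}
0\leq1-\gamma\leq\frac\Sigma R,\qquad\gamma\Sigma\leq R,\qquad D\gamma\geq-\frac CR(1+b)\Sigma .
\end{equation}

\subsection{The filtered vorticity}
Let $\phi\geq0$ be smooth and radial, with mass one and support in the unit disc. Write $\phi_r=r^{-2}\phi(\cdot/r)$ and $\bar v=\phi_r*v$. By \eqref{comm},
\[
D\bar\omega=\bar g+\varepsilon\Delta\bar\omega+\mathcal C,\qquad
\mathcal C(x)=\int_{\R^2}\nabla\phi_r(x-y)\cdot\big(u(x)-u(y)\big)\omega(y)\,dy .
\]

\begin{Lemma}\label{clem}
$\gamma|\mathcal C|\lesssim b\min\{a_r,R\}$ pointwise.
\end{Lemma}

\begin{proof}
Since $|z||\nabla\phi_r(z)|\lesssim k_r(z)$, we have $|\mathcal C|\lesssim b\Sigma$. Thus $\gamma|\mathcal C|\lesssim bR$.

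Next fix $x$ and let $v=u-u(x)$. Then $v\cdot\nabla\omega=\curl\dv(v\otimes v)$, and so
\[
\mathcal C(x)=-\big(\phi_r*\curl\dv(v\otimes v)\big)(x).
\]
An affine divergence free field $V$ has constant vorticity, so $\curl\dv(V\otimes V)=0$. Subtract this, and move both derivatives onto $\phi_r$:
\[
|\mathcal C(x)|\lesssim r^{-4}\int_{|y-x|<r}|v-V|\,\big(2|v|+|v-V|\big)\,dy .
\]
Choose $V$ so that $V+u(x)$ is the minimizer in \eqref{adef}. On the disc we have $|v|\leq rb(x)$, which also shows that $a_r\leq b$. Hence $|\mathcal C|\lesssim a_r(b+a_r)\lesssim a_rb$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{T1}}
Let $h=C_1\ell$, with $C_1=C_1(A)\geq1$ to be chosen, and let $H(z)=h^2(1-\cos(z/h))$. Then
\[
0\leq H\leq2h^2,\qquad|H'|\leq h,\qquad|H'(z)-z|\leq z^2/h .
\]
The function $J(t)=\int\gamma H(\bar\omega)$ is bounded. Since $u$ is divergence free,
\[
J'=\int\gamma H'(\bar\omega)\bar g+\varepsilon\int\gamma H'(\bar\omega)\Delta\bar\omega+\int\gamma H'(\bar\omega)\mathcal C+\int H(\bar\omega)D\gamma=:I_1+I_2+I_3+I_4 .
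\]
We have $|(\bar\omega,\bar g)-(\omega,g)|\lesssim r\|\nabla g\|_2\|\omega\|_2$. Together with \eqref{gam} this gives
\[
I_1\geq(g,\omega)-C\big(r\|\omega\|_2+h^{-1}\|\omega\|_2^2+hR^{-1}\|\Sigma\|_2\big).
\]
The remaining terms satisfy
\[
|I_2|\lesssim h\varepsilon r^{-2}\|\omega\|_2,\qquad
|I_3|\leq h\int\gamma|\mathcal C|,\qquad
I_4\geq-Ch^2R^{-1}\|1+b\|_2\|\Sigma\|_2 .
\]
For $I_4$ the lower bound on $D\gamma$ suffices, because $H\geq0$.

These estimates bound $(g,\omega)-J'$ from above. Take the time average, and use \eqref{resc} and Lemma \ref{blem}:
\[
\begin{split}
A^{-1}&\leq h\av{\int\gamma|\mathcal C|}+C\big(\ell^{-1/2}+h^{-1}\ell+h\ell^{-3/2}+h^2R^{-1}\ell^{5/2}\big)\\
&\leq h\av{\int\gamma|\mathcal C|}+\frac C{C_1}+3CC_1^2\ell^{-1/2}.
\end{split}
\]
Choose first $C_1$ and then $G_0$ large. We obtain $\av{\int\gamma|\mathcal C|}\gtrsim\ell^{-1}$. By Lemmas \ref{blem} and \ref{clem} and the Cauchy--Schwarz inequality, there is $c_1=c_1(A)>0$ with
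\[
2c_1^2\ell^{-6}\leq\av{\int\min\{a_r,R\}^2}\leq c_1^2\ell^{-6}+R^2\av{|\{a_r\geq c_1\ell^{-3}\}|}.
\]
Since $R^2=\ell^{10}$, the set $\{a_r\geq c_1\ell^{-3}\}$ has mean area at least $c_1^2\ell^{-16}$. Undoing the rescaling multiplies $a_r$ by $G^{1/2}\sim\eta^{1/3}$. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\subsection{A splitting of the vorticity}
Vorticity older than $T$ can dissipate no more than the enstrophy it started with. So for large $T$, most of the dissipation is due to recently injected vorticity, and that part is bounded by the maximum principle.

\begin{Proposition}\label{split}
For every solution with $\Gamma>0$ and every $m\geq1$, there is a splitting $\omega=\omega^\sharp+\omega^\flat$ such that $\omega^\sharp$ has zero mean and Fourier support in $|k|\leq K:=m^{3/2}\Gamma^{1/4}$, and
\[
\|\omega^\sharp\|_\infty\lesssim m\Gamma^{1/2},\qquad
\|\nabla\omega^\sharp\|_\infty^2\lesssim m^5\Gamma^{3/2},\qquad
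\av{\|\nabla\omega^\flat\|_2^2}\lesssim\frac{\Gamma^{1/2}(Z+\Gamma)}m .
\]
\end{Proposition}

\begin{proof}
Let $T=m\Gamma^{-1/2}$. For $j\geq0$, let $t_j$ minimize $\|\omega(t)\|_2$ on $[jT,(j+1)T]$. Then $0\leq t_{j+1}-t_j\leq2T$. Set $\theta=0$ before $t_0$, and on $[t_j,t_{j+1})$ let $\theta$ solve
\[
\theta_t+u\cdot\nabla\theta=\Delta\theta+g,\qquad\theta(t_j)=0 .
\]
It has zero mean, and $\|\theta\|_\infty\leq h:=2\Gamma T$.

The difference $\omega-\theta$ solves the unforced equation with datum $\omega(t_j)$. Hence
\[
\int_{t_j}^{t_{j+1}}\|\nabla(\omega-\theta)\|_2^2\,dt\leq\frac12\|\omega(t_j)\|_2^2\leq\frac1{2T}\int_{jT}^{(j+1)T}\|\omega\|_2^2\,dt .
\]
Sum over the intervals that meet a long time window. The end effects are bounded, because $\|\omega\|_2$ is. This gives
\begin{equation}\label{old}
\av{\|\nabla(\omega-\theta)\|_2^2}\leq\frac Z{2T}.
\end{equation}

We next estimate $\Delta\theta$. Estimates of this type are known for bounded passive scalars in Sobolev velocity fields; compare \cite{BN}. Integration by parts gives
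\[
\int|\nabla\theta|^4=-\int\theta\,\big(|\nabla\theta|^2\Delta\theta+2\nabla^2\theta(\nabla\theta,\nabla\theta)\big)\leq3h\|\nabla\theta\|_4^2\|\Delta\theta\|_2 ,
\]
so $\|\nabla\theta\|_4^2\leq3h\|\Delta\theta\|_2$. Testing the equation for $\theta$ with $-\Delta\theta$, we get
\[
\frac12\frac d{dt}\|\nabla\theta\|_2^2+\|\Delta\theta\|_2^2\leq\|\nabla u\|_2\|\nabla\theta\|_4^2+\Gamma\|\Delta\theta\|_2\leq(3h\|\omega\|_2+\Gamma)\|\Delta\theta\|_2 .
\]
Since $\theta(t_j)=0$, integration over each interval yields $\av{\|\Delta\theta\|_2^2}\lesssim h^2Z+\Gamma^2$.

Put $\omega^\sharp=S_K\theta$. The two $L^\infty$ bounds follow from $h=2m\Gamma^{1/2}$ and Bernstein's inequality. As $K^2=\Gamma^2T^3$,
\[
\av{\|\nabla(\theta-\omega^\sharp)\|_2^2}\lesssim K^{-2}\av{\|\Delta\theta\|_2^2}\lesssim\frac ZT+\frac1{T^3}.
\]
Combine this with \eqref{old}, and recall that $m\geq1$.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{T2}}
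For a Kraichnan solution, Proposition \ref{split} and \eqref{scal} give
\begin{equation}\label{sp2}
\|\nabla\omega^\sharp\|_\infty^2\lesssim m^5\eta,\qquad\av{\|\nabla\omega^\flat\|_2^2}\lesssim\frac\ell m\,\eta .
\end{equation}
Wherever $|\nabla\omega|\geq2|\nabla\omega^\sharp|$, we have $|\nabla\omega|\leq2|\nabla\omega^\flat|$. Choosing $m$ to be a small multiple of $y^{1/5}$, we obtain
\begin{equation}\label{tail}
\av{\int_{\{\mathcal D>y\}}\mathcal D}\leq C_2\,\ell\,y^{-1/5}\qquad\text{for all }y>0 .
\end{equation}
(If this choice gives $m<1$, then $y\lesssim1$ and the bound is trivial.)

For (i), the left side is at most $y\mu+C_2\ell y^{-1/5}$. Optimize in $y$.

For (ii), the comparisons with $1$ follow from H\"older's inequality and $\av{\int\mathcal D}=1$. Let $y_0=(2C_2\ell)^5$. By \eqref{tail} and subadditivity, $\langle\int_{\{\mathcal D\leq y_0\}}\mathcal D\rangle\geq\frac12$. So $\av{\int\mathcal D^\alpha}\geq\frac12y_0^{\alpha-1}$ for $\alpha\leq1$. For $\alpha\geq1$ write
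\[
\mathcal D^\alpha\leq y_0^{\alpha-1}\mathcal D+\sum_{j\geq0}(2^{j+1}y_0)^{\alpha-1}\mathcal D\,\mathbf 1_{\{\mathcal D>2^jy_0\}} .
\]
Only finitely many terms occur, since $\mathcal D$ is bounded for large times. By \eqref{tail}, the mean of the right side is $\lesssim y_0^{\alpha-1}\sum_{j\geq0}2^{j(\alpha-6/5)}$.

For (iii), take $m=C\ell/\delta$ with $C$ large. Then \eqref{sp2} gives $\av{\|\nabla\omega^\flat\|_2^2}\leq\delta\eta$, and hence $\av{\|\nabla\omega^\sharp\|_2^2}\geq\eta/4$. The bounds on the amplitude and on the Fourier support are those of Proposition \ref{split}. The number of nonzero blocks of $\omega^\sharp$ is $\lesssim\log K\lesssim m$. Thus, for $0\leq s\leq2$,
\[
\sum_q\lambda_q^s\|\omega_q^\sharp\|_\infty^2\lesssim m\,K^s\,m^2\Gamma\lesssim m^6K^{s-2}\eta\leq m^6G^{(s-2)/4}\eta .
\]
The inequality in \eqref{ddef} therefore holds as soon as $2-s\geq C\ell^{-1}\log m$. \qed

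\subsection{The lower bound in Theorem \ref{T3}}
Let $\frac14\leq s\leq\frac12$, and define $Q_*$ by $\lambda_{Q_*}\leq G^{1/6}<2\lambda_{Q_*}$. For $0\leq Q\leq Q_*$ put $\tau_Q=\lambda_Q^{-2}$ and
\[
\mathcal B_Q=\Big\{t:\ \frac1{\tau_Q}\int_{t-3\tau_Q}^tB_Q^2\,dt'>(G\tau_Q)^2\Big\}.
\]
Since $\av{B_Q^2}\lesssim\lambda_Q^2G$, Chebyshev's inequality gives $\av{\mathbf 1_{\mathcal B_Q}}\lesssim\lambda_Q^6/G$.

Let $t$ be large, and suppose that $t\notin\mathcal B_Q$ or $Q=0$. By Proposition \ref{max}, we have $\|\omega\|_\infty\leq M_Q:=CG\lambda_Q^{-2}$ on $[t-\tau_Q,t]$, with $C\geq1$. Here $M_Q\tau_Q\geq1$ and $M_Q^2\geq G^{4/3}\geq\Gamma$, so Lemma \ref{lip} applies. It follows that
\[
\sum_q\lambda_q^s\|\omega_q(t)\|_\infty^2\lesssim\sum_q\lambda_q^sM_Q^2\min\Big\{1,\frac{\ell M_Q}{\lambda_q^2}\Big\}\lesssim\ell M_Q^{2+s/2}.
\]
At each time use the largest such $Q\leq Q_*$. If it is less than $Q_*$, then $t\in\mathcal B_{Q+1}$. Since $\lambda_{Q_*}^6\sim G$, we obtain
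\[
\Big\langle\sum_q\lambda_q^s\|\omega_q\|_\infty^2\Big\rangle
\lesssim\ell\sum_{Q\leq Q_*}M_Q^{2+s/2}\frac{\lambda_Q^6}G
\lesssim\ell\,G^{1+s/2}\lambda_{Q_*}^{2-s}
\lesssim\ell\,G^{(s-1/2)/3}\eta .
\]
So $s=\frac12-C\ell^{-1}\log\ell$ is admissible in \eqref{ddef} when $C$ is large.

\subsection{The example in Theorem \ref{T3}}
Take three disjoint unit discs with centers $x_1,x_2,x_3$, and a large parameter $\kappa$. Let $\Psi_1$ be smooth and supported in the first disc, with $g_1:=\nabla^\perp\Psi_1\cdot\nabla\Delta\Psi_1\not\equiv0$. Fix a nonzero $\beta\in C_c^\infty((\frac12,1))$ and put
\[
\Psi_2=\beta(|x-x_2|)\cos(\kappa|x-x_2|),\qquad\Psi_3=\kappa^{4/3}\beta(\kappa^{2/3}|x-x_3|).
\]
Let $\Psi=\kappa^2\Psi_1+\Psi_2+\Psi_3$. The three supports are disjoint, and radial stream functions produce no nonlinear term. So $u=\nabla^\perp\Psi$ is a steady solution with $g=\kappa^4g_1-\Delta^2\Psi$.

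Direct computation gives
\[
\|g\|_\infty\lesssim\kappa^4,\qquad\|\omega\|_2^2\sim\kappa^4,\qquad\eta\sim\|\nabla\Delta\Psi_2\|_2^2\sim\kappa^6,
\]
and $G=\|g\|_{\dot H^{-1}}=\kappa^4\|g_1\|_{\dot H^{-1}}+O(\kappa^3)$. Hence \eqref{K} and \eqref{S} hold with $A$ independent of $\kappa$.

The vortex $\zeta=\Delta\Psi_3$ satisfies
\[
\|\zeta\|_\infty\sim\kappa^{8/3},\qquad\|\zeta_q\|_\infty\lesssim\kappa^{8/3}\min\{\lambda_q\kappa^{-2/3},\lambda_q^{-1}\kappa^{2/3}\}.
\]
The rest of $\omega$ is $O(\kappa^2)$. Thus $\|\omega_q\|_\infty\gtrsim\kappa^{8/3}$ for some $\lambda_q\sim\kappa^{2/3}$. An admissible $s$ in \eqref{ddef} must then satisfy $\kappa^{(2s+16)/3}\lesssim\kappa^6$, that is, $s\leq1+C/\ell$. Finally, $\mathcal D\gtrsim\kappa^{2/3}$ on a set of area $\sim\kappa^{-4/3}$, which gives the bound on the moments. \qed

\section{Estimates of the number of determining modes}

We use a time averaged form of the criterion that Ilyin and Titi \cite{IT} found for the damped equation.

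\begin{Lemma}\label{det}
Every solution satisfies $N(u)\lesssim1+\av{\|\omega\|_\infty^2}^{1/2}$.
\end{Lemma}

\begin{proof}
Let $v=u-\tilde u$, $w=\curl v$ and $W=\|\omega\|_\infty$. Then $w_t+\tilde u\cdot\nabla w+v\cdot\nabla\omega=\Delta w$, so
\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\int\omega\,v\cdot\nabla w\leq\frac12W^2\|v\|_2^2+\frac12\|\nabla w\|_2^2 .
\]
We have $\|v\|_2^2\leq K^{-2}\|w\|_2^2+\|P_Kv\|_2^2$ and $\|\nabla w\|_2^2\geq K^2\|w\|_2^2-K^4\|P_Kv\|_2^2$. Therefore
\[
\frac d{dt}\|w\|_2^2+\big(K^2-K^{-2}W^2\big)\|w\|_2^2\leq(K^4+W^2)\|P_Kv\|_2^2 .
\]
Recall the Gr\"onwall lemma of \cite{FMTT}: if $y\geq0$ and $y'+\varphi y\leq\psi$, where $\varphi$ is bounded, $\psi\to0$, and $\liminf_{t\to\infty}\int_t^{t+T}\varphi>0$ for some $T$, then $y\to0$. By \eqref{max2}, $W$ is bounded. So the lemma applies if $K^4>\av{W^2}$ and $\|P_Kv\|_2\to0$.
\end{proof}

\subsection{Estimates in terms of the Grashof and Kraichnan numbers}
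We prove Theorem \ref{T4}. By Lemma \ref{det}, \eqref{max2} and \eqref{scal},
\[
N(u)\lesssim1+G\lambda_Q^{-2}+G^{1/2}\lambda_Q .
\]
The choice $\lambda_Q\sim G^{1/6}$ gives $N(u)\lesssim G^{2/3}$.

For the second bound, interpolation and \eqref{nash1} give $\|\rho(t-\tau)\|_{p/(p-1)}\lesssim\tau^{-1/p}$. Then \eqref{dual} yields
\[
\|\omega(t)\|_\infty\lesssim\Gamma\tau+\tau^{-1/p}\|\omega(t-\tau)\|_p .
\]
Take $\tau=\kappa_\eta^{-2}$, note that $\Gamma\sim\kappa_\eta^4$, and apply Lemma \ref{det}. \qed

\subsection{Estimates for small scale forces}
We prove Theorem \ref{T5}. The energy balance gives $Z=\av{(f,u)}\leq\|f\|_{\dot H^{-1}}Z^{1/2}$, so $Z\leq n^4\|F\|_2^2$. In \eqref{dual} use $|(g,\rho)|\leq\|f\|_\infty\|\nabla\rho\|_1$. The two estimates in \eqref{nash1} then give
\[
\|\omega(t)\|_\infty\lesssim n^3\|F\|_\infty\Big(\tau\log\frac2\tau\Big)^{1/2}+\tau^{-1/2}\|\omega(t-\tau)\|_2 .
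\]
With $\tau=1/n$ we get $\av{\|\omega\|_\infty^2}^{1/2}\lesssim_Fn^{5/2}(\log n)^{1/2}$, and Lemma \ref{det} completes the proof. \qed

\begin{thebibliography}{FMTT}

\bibitem[BCD]{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem[BN]{BN} E. Bru\`e and Q.-H. Nguyen, Advection diffusion equations with Sobolev velocity field, \emph{Comm. Math. Phys.} 383 (2021), 465--487.

\bibitem[CD]{CD} A. Cheskidov and M. Dai, The number of degrees of freedom for the 2D Navier--Stokes equation: a connection with Kraichnan's theory of turbulence, arXiv:2112.11606.

\bibitem[CS]{CS} A. Cheskidov and R. Shvydkoy, Euler equations and turbulence: analytical approach to intermittency, \emph{SIAM J. Math. Anal.} 46 (2014), 353--374.

\bibitem[CFT]{CFT} P. Constantin, C. Foias and R. Temam, On the dimension of the attractors in two-dimensional turbulence, \emph{Physica D} 30 (1988), 284--296.

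\bibitem[CDL]{CDL} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008), 15--46.

\bibitem[DL]{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem[DF]{DF} C. R. Doering and C. Foias, Energy dissipation in body-forced turbulence, \emph{J. Fluid Mech.} 467 (2002), 289--306.

\bibitem[Ey]{Ey} G. L. Eyink, Exact results on stationary turbulence in 2D: consequences of vorticity conservation, \emph{Physica D} 91 (1996), 97--142.

\bibitem[FJMR]{FJMR} C. Foias, M. S. Jolly, O. P. Manley and R. Rosa, Statistical estimates for the Navier--Stokes equations and the Kraichnan theory of 2-D fully developed turbulence, \emph{J. Stat. Phys.} 108 (2002), 591--645.

\bibitem[FMTT]{FMTT} C. Foias, O. P. Manley, R. Temam and Y. M. Treve, Asymptotic analysis of the Navier--Stokes equations, \emph{Physica D} 9 (1983), 157--188.

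\bibitem[FP]{FP} C. Foias and G. Prodi, Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2, \emph{Rend. Sem. Mat. Univ. Padova} 39 (1967), 1--34.

\bibitem[FSN]{FSN} U. Frisch, P.-L. Sulem and M. Nelkin, A simple dynamical model of intermittent fully developed turbulence, \emph{J. Fluid Mech.} 87 (1978), 719--736.

\bibitem[IT]{IT} A. A. Ilyin and E. S. Titi, Sharp estimates for the number of degrees of freedom for the damped-driven 2-D Navier--Stokes equations, \emph{J. Nonlinear Sci.} 16 (2006), 233--253.

\bibitem[JT]{JT} D. A. Jones and E. S. Titi, Upper bounds on the number of determining modes, nodes, and volume elements for the Navier--Stokes equations, \emph{Indiana Univ. Math. J.} 42 (1993), 875--887.

\bibitem[Kr1]{Kr} R. H. Kraichnan, Inertial ranges in two-dimensional turbulence, \emph{Phys. Fluids} 10 (1967), 1417--1423.

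\bibitem[Kr2]{Kr2} R. H. Kraichnan, Inertial-range transfer in two- and three-dimensional turbulence, \emph{J. Fluid Mech.} 47 (1971), 525--535.

\bibitem[Li]{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem[Liu]{Liu} V. X. Liu, A sharp lower bound for the Hausdorff dimension of the global attractors of the 2D Navier--Stokes equations, \emph{Comm. Math. Phys.} 158 (1993), 327--339.

\bibitem[Na]{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem[PJT]{PJT} J. Paret, M.-C. Jullien and P. Tabeling, Vorticity statistics in the two-dimensional enstrophy cascade, \emph{Phys. Rev. Lett.} 83 (1999), 3418--3421.

\bibitem[TS]{TS} C. V. Tran and T. G. Shepherd, Constraints on the spectral distribution of energy and enstrophy dissipation in forced two-dimensional turbulence, \emph{Physica D} 165 (2002), 199--212.

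\end{thebibliography}

\end{document}
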